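\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\sqrt{-1}}
\newcommand{\Div}{\operatorname{div}_m}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[One identity for all subcritical exponents]{One Jerison-Lee identity for all subcritical exponents on CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V20; Secondary 35J61}
\keywords{Jerison-Lee identity, subelliptic equations, rigidity, Folland-Stein inequality}

\begin{document}

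\begin{abstract}
Ma, Ou and Wu proved a conjecture of X.~Wang: on a closed torsion-free pseudohermitian manifold with positive Ricci curvature, the subcritical equation $\Delta u-\lambda u+u^\alpha=0$ has only the constant positive solution, for $\lambda$ up to the sharp threshold. Their proof treats four ranges of the dimension and the exponent separately. We give a short proof that covers all of them at once. We write $\alpha=(m+2)/m$ and form the vector field of Jerison and Lee as if the real number $m$ were the CR dimension. After one multiple of the gradient is added, its divergence is an explicit sum of non-negative terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M^{2n+1}$, $n\geqslant1$, be a closed, oriented, strictly pseudoconvex CR manifold of hypersurface type, with contact form $\theta$ and Reeb field $T$. We keep the normalization of \cite{MOW}, and compute in local frames $\{Z_i\}_{i=1}^n$ of $T^{(1,0)}M$ whose admissible coframes satisfy $\mathrm d\theta=2\I\,\sum_i\theta^i\wedge\theta^{\bar i}$. The Ricci tensor and the torsion of the Tanaka-Webster connection are $R_{i\bar j}$ and $A_{ij}$. The geometric hypothesis is
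\begin{equation}\label{condition}
  (R_{i\bar j})\geqslant(n+1)(\delta_{ij}),\qquad A_{ij}=0.
\end{equation}

Repeated indices are summed from $1$ to $n$. Covariant derivatives along $Z_i$, $Z_{\bar i}$, $T$ are written with the indices $i$, $\bar i$, $0$ after a comma, which is dropped for the functions $u$ and $f$. For a real function $f$, put $|\nabla f|^2=f_if_{\bar i}$ and $\Delta f=\re f_{i\bar i}$. When $A_{ij}=0$, the standard commutation formulae \cite[Section 2]{Lee} give
\begin{equation}\label{comm}
\begin{gathered}
  f_{ij}=f_{ji},\qquad f_{i\bar j}-f_{\bar ji}=2\I\,\delta_{ij}f_0,\qquad f_{0i}=f_{i0},\qquad f_{i0\bar j}=f_{i\bar j0},\\
  f_{i\bar j\bar k}=f_{i\bar k\bar j},\qquad f_{ji\bar j}=f_{j\bar ji}+2\I f_{0i}+R_{i\bar j}f_j.
\end{gathered}
\end{equation}
In particular, $f_{i\bar i}=\Delta f+n\I f_0$. Integrals are taken against $\theta\wedge(\mathrm d\theta)^n$, and the divergence theorem says that $\int_MV_{i,\bar i}=0$ for every smooth tensor field $V_i$. Our proof uses no outside facts other than this and \eqref{comm}.

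For $\alpha>1$ and $\lambda>0$, we consider positive solutions $u\in C^\infty(M)$ of
\begin{equation}\label{equ}
  \Delta u-\lambda u+u^\alpha=0.
\end{equation}
On the standard sphere, with $\alpha=\frac{n+2}{n}$ and $\lambda=\frac{n^2}{4}$, this is the CR Yamabe equation. Jerison-Lee \cite{JL} classified its solutions by means of divergence identities found with a computer. Wang carried their method to Einstein pseudohermitian manifolds in \cite{W1}, and then obtained the following result.

\begin{theorem}[\cite{W2}]
  Assume \eqref{condition}, $\alpha=\frac{n+2}{n}$ and $0<\lambda\leqslant\frac{n^2}{4}$. If \eqref{equ} has a non-constant positive solution, then $\lambda=\frac{n^2}{4}$ and $(M,\theta)$ is the standard CR sphere.
\end{theorem}

In Riemannian geometry, the corresponding rigidity for subcritical exponents is due to Bidaut-V\'eron and V\'eron \cite{BV}, who refined the method of Gidas-Spruck \cite{GS}. Wang \cite[Conjecture 1]{W2} predicted the CR counterpart, and it is the main theorem of Ma-Ou-Wu \cite{MOW}. The purpose of this article is to give a simpler proof of it.

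\begin{theorem}[\cite{MOW}]\label{CR}
  Assume \eqref{condition}, $1<\alpha<\dfrac{n+2}{n}$ and $0<\lambda\leqslant\dfrac{n}{2(\alpha-1)}$. Then every positive solution of \eqref{equ} is the constant $\lambda^{\frac1{\alpha-1}}$.
\end{theorem}

\begin{remark}
  As noted in \cite{W2,MOW}, applying Theorem \ref{CR} to minimizers gives the sharp Folland-Stein inequality
  $$\frac{2(q-2)}{n}\int_M|\nabla u|^2+\int_Mu^2\geqslant\operatorname{vol}(M)^{1-\frac2q}\Big(\int_M|u|^q\Big)^{\frac2q},\qquad 2<q<\frac{2n+2}{n}.$$
  On the sphere, this inequality is due to Frank-Lieb \cite{FL}.
\end{remark}

The proof in \cite{MOW} rests on an identity with ten free constants, together with two more identities for $n=1$. It distinguishes four ranges of $(n,\alpha)$. In three of them a $3\times3$ or $4\times4$ matrix depending on $\alpha$ must be shown to be positive definite, which leads to polynomial inequalities of degree up to eight. The proof below has no cases and no such matrices. It uses a single identity \eqref{key}, in which the sign of each term can be read off.

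The idea is to write $\alpha=\frac{m+2}{m}$ with a real number $m>n$, and $u=\mathrm{const}\cdot e^{mf}$. We then keep the critical-case formulae for the tensors and the vector field, expressed in $f$, without adjusting any coefficient. As a result, the Hermitian tensor $E_{i\bar j}$ is \emph{not trace-free}, in contrast with \cite{JL,W2,MO,MOW}. In return, all the cancellations of the critical case persist. What is left over is $m-n$ times a polynomial in $e^{2f}$, $|\nabla f|^2$ and $f_0$, and one more integration by parts takes care of it.

Several ingredients come from earlier work. The tensors, the vector field $X$ and the sum of squares $\mathbf Q$ below are modeled on \cite[(4.2)]{JL} and on its curved version in \cite{W2}. Organizing the computation around the function $g$ follows Ma-Ou \cite{MO} and Wang \cite{W2}. Ma-Ou treated the subcritical equation on the Heisenberg group with the substitution $u=e^{nf}$, and they too corrected the Jerison-Lee field by a multiple of the gradient. Up to normalization, our $D_{ij}$, $\mathscr R$ and weight $e^{2(m-1)f}$ occur in \cite{MOW}, as do, for $n=1$, fields like the one in Proposition \ref{correction}. Our $E_{i\bar j}$ and $G_i$ differ from theirs. Viewing an exponent as a real dimension is familiar from the Bakry-\'Emery calculus \cite{BGL}.

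Section 2 contains the divergence computations, in full. Theorem \ref{CR} is deduced in Section 3.

\section{Preparations: the Jerison-Lee identity with a real dimension}

Let $u>0$ solve \eqref{equ}, and let $A_{ij}=0$. Define three constants and a function $f$ by
$$m=\frac{2}{\alpha-1},\qquad\sigma=m-n,\qquad\kappa=\frac{\lambda}{mn},\qquad e^{2f}=\frac{u^{\alpha-1}}{mn}.$$
The assumptions on $\alpha$ and $\lambda$ in Theorem \ref{CR} say exactly that
\begin{equation}\label{range}
  \sigma>0,\qquad 0<\kappa\leqslant\frac14.
\end{equation}
We abbreviate
$$p=|\nabla f|^2,\qquad w=e^{2f},\qquad s=w-\kappa,\qquad H=p+w+\kappa,\qquad g=p+s-\I f_0,$$
so that $g+2\kappa=H-\I f_0$. Since $u$ is a constant multiple of $e^{mf}$, we have $\Delta u/u=m\Delta f+m^2p$. Hence \eqref{equ} becomes
\begin{equation}\label{equf}
  \Delta f=-mp-ns,\qquad\text{that is,}\qquad f_{i\bar i}=-ng-\sigma p.
\end{equation}

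Introduce the tensors
\begin{gather*}
  D_{ij}=f_{ij}-2f_if_j,\qquad E_{i\bar j}=f_{i\bar j}+g\delta_{ij},\qquad G_i=\I f_{0i}+(H-\I f_0)f_i,\\
  D_i=D_{ij}f_{\bar j},\qquad E_i=E_{i\bar j}f_j,\qquad\mathscr R=R_{i\bar j}f_{\bar i}f_j-4(n+1)\kappa p,
\end{gather*}
and put $\|D\|^2=\sum_{i,j}|D_{ij}|^2$, $\|E\|^2=\sum_{i,j}|E_{i\bar j}|^2$. For a one-index field $V_i$, such as $D_i$, $E_i$ or $G_i$, write
$$V_{\bar i}=\overline{V_i},\qquad\br V=V_if_{\bar i},\qquad\Div V=V_{i,\bar i}+2(m-1)\br V.$$
Then $e^{2(m-1)f}\Div V=(e^{2(m-1)f}V_i)_{,\bar i}$. Consequently, for every function $\varphi$,
\begin{equation}\label{rules}
  \int_Me^{2(m-1)f}\Div V=0,\qquad\Div(\varphi V)=\varphi\Div V+\varphi_{,\bar i}V_i.
\end{equation}

\begin{lemma}\label{first}
  The tensor $E_{i\bar j}$ is Hermitian with trace $-\sigma p$, and $\br E$ is real. Moreover,
  \begin{align}
    p_{,i}&=D_i+E_i+(2p-\bar g)f_i,& H_{,i}&=D_i+E_i+(H-\I f_0)f_i,\label{dp}\\
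    \bar g_{,i}&=D_i+E_i+G_i,& g_{,i}&=D_i+E_i-G_i+2(g+2\kappa)f_i.\label{dg}
  \end{align}
\end{lemma}

\begin{proof}
  By \eqref{comm} and $\bar g-g=2\I f_0$, we have $\overline{E_{j\bar i}}=f_{\bar ji}+\bar g\delta_{ij}=E_{i\bar j}$. So $E_{i\bar j}$ is Hermitian and $\br E=E_{i\bar j}f_{\bar i}f_j$ is real. The trace is given by \eqref{equf}. Next,
  $$p_{,i}=f_{ji}f_{\bar j}+f_{\bar ji}f_j=(D_i+2pf_i)+(E_i-\bar gf_i).$$
  Adding $w_{,i}=2wf_i$ gives $H_{,i}$, because $2p+2w-\bar g=H-\I f_0$. Finally, $\bar g_{,i}=H_{,i}+\I f_{0i}$ and $g_{,i}=H_{,i}-\I f_{0i}$, so \eqref{dg} follows from the definition of $G_i$.
\end{proof}

\begin{lemma}\label{second}
  We have
  \begin{align}
    \Div D&=\|D\|^2+m\br D-(m+2)\br E+(n+2)\br G+\sigma\bar gp+\mathscr R,\label{divD}\\
    \Div E&=\|E\|^2-(m-1)\overline{\br D}+(m-1)\br E-(n-1)\overline{\br G}+2\sigma(g-p)p,\label{divE}\\
    \im\Div G&=-\im\br{D+3G}-\sigma f_0p.\label{divG}
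  \end{align}
\end{lemma}

\begin{proof}
  We use \eqref{comm}, \eqref{equf} and Lemma \ref{first} throughout. First,
  \begin{align*}
    D_{ij,\bar j}&=(f_{j\bar ji}-2f_{j\bar j}f_i)+2(\I f_{0i}-f_{i\bar j}f_j)+R_{i\bar j}f_j\\
    &=-n(g_{,i}-2gf_i)-\sigma(p_{,i}-2pf_i)+2(G_i-E_i-2\kappa f_i)+R_{i\bar j}f_j\\
    &=-mD_i-(m+2)E_i+(n+2)G_i+\sigma\bar gf_i+R_{i\bar j}f_j-4(n+1)\kappa f_i.
  \end{align*}
  Since $D_{ij}$ is symmetric, $D_{i,\bar i}=D_{ij,\bar j}f_{\bar i}+\|D\|^2+2\br D$. Adding $2(m-1)\br D$ gives \eqref{divD}.

  Second,
  \begin{align*}
    E_{i\bar j,\bar i}&=f_{i\bar i\bar j}+g_{,\bar j}=-(n-1)g_{,\bar j}-\sigma p_{,\bar j}\\
    &=-(m-1)(D_{\bar j}+E_{\bar j})-(n-1)G_{\bar j}-\sigma(2p-g)f_{\bar j},
  \end{align*}
  and
  $$E_{i,\bar i}=E_{i\bar j,\bar i}f_j+E_{i\bar j}(E_{j\bar i}-g\delta_{ij})=E_{i\bar j,\bar i}f_j+\|E\|^2+\sigma gp.$$
  Adding $2(m-1)\br E$ gives \eqref{divE}.

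  Third, $G_{i,\bar i}=\I f_{i\bar i0}+g_{,\bar i}f_i+(H-\I f_0)f_{i\bar i}$. The definition of $G_i$ shows that $p_{,0}=2\re(f_{0i}f_{\bar i})=2\im\br G+2f_0p$. Hence the three terms have imaginary parts
  \begin{align*}
    \im(\I f_{i\bar i0})&=(\Delta f)_{,0}=-2m\im\br G-2(mp+nw)f_0,\\
    \im(g_{,\bar i}f_i)&=-\im\br{D+G},\\
    \im\big[(H-\I f_0)f_{i\bar i}\big]&=(nH-\Delta f)f_0=\big[(m+n)p+2nw\big]f_0.
  \end{align*}
  Their sum is $-\im\br D-(2m+1)\im\br G-\sigma f_0p$. Adding $2(m-1)\im\br G$ gives \eqref{divG}.
\end{proof}

We now compute the divergence of the Jerison-Lee field.

\begin{proposition}\label{JLm}
  Let $X_i=H(D_i+E_i)-\I f_0(2D_i-2E_i+3G_i)$. Then
  \begin{equation}\label{JL}
    \re\Div X=\mathbf Q+(w+\kappa)(\|D\|^2+\|E\|^2)+H\mathscr R+\sigma p\big[H(p+3s)+3f_0^2\big],
  \end{equation}
  where
  $$\mathbf Q=\sum_{i,j,k}|D_{ij}f_{\bar k}+E_{i\bar k}f_j|^2+\sum_i\big(|G_i+D_i|^2+|G_i-E_i|^2+|G_i|^2\big).$$
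\end{proposition}

\begin{proof}
  Put $Y_i=2D_i-2E_i+3G_i$ and $\zeta=\br{Y-D-E}=\br{D-3E+3G}$. As $\br E$ is real, $\im\zeta=\im\br{D+3G}$. By Lemma \ref{second},
  \begin{gather*}
    \re\Div(D+E)=\|D\|^2+\|E\|^2+\mathscr R+\re\zeta+\sigma p(p+3s),\\
    \im\Div(D-E)=\im\zeta+3\sigma f_0p,\qquad\im\Div G=-\im\zeta-\sigma f_0p.
  \end{gather*}
  The second line gives $\im\Div Y=-\im\zeta+3\sigma f_0p$. By \eqref{dp} and the definition of $G_i$,
  $$H_{,\bar i}=D_{\bar i}+E_{\bar i}+(H+\I f_0)f_{\bar i},\qquad-\I f_{0\bar i}=G_{\bar i}-(H+\I f_0)f_{\bar i}.$$
  The product rule in \eqref{rules} therefore yields
  \begin{align*}
    \re\Div X={}&H\re\Div(D+E)+f_0\im\Div Y-\re\big[(H+\I f_0)\zeta\big]\\
    &+\sum_i|D_i+E_i|^2+\re(Y_iG_{\bar i}).
  \end{align*}
  The terms containing $\zeta$ add up to $H\re\zeta-f_0\im\zeta-\re[(H+\I f_0)\zeta]=0$. What remains is \eqref{JL}, because $H=p+(w+\kappa)$, and expanding the squares in $\mathbf Q$ shows that
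  \begin{equation*}
    \mathbf Q=p(\|D\|^2+\|E\|^2)+\sum_i|D_i+E_i|^2+\re(Y_iG_{\bar i}).\qedhere
  \end{equation*}
\end{proof}

\begin{remark}
  For $\sigma=0$, \eqref{JL} is the identity of \cite{JL,W2}. The computation is local and valid for any real $\lambda$. On the Heisenberg group with $\lambda=0$ we have $s=w>0$ and $\mathscr R=0$, so the right side of \eqref{JL} is already non-negative for every subcritical exponent.
\end{remark}

For $\lambda>0$ the function $s$ may be negative. The next identity compensates for this.

\begin{proposition}\label{correction}
  Let $W_i=(w+2\kappa)pf_i$. Then
  \begin{equation}\label{divW}
    \re\Div W=(w+2\kappa)\big[\re\br{D+E}+(m-1)p^2-(n+1)sp\big]+2wp^2.
  \end{equation}
\end{proposition}

\begin{proof}
  By \eqref{equf}, $\re\Div(f_i)=(m-2)p-ns$. By \eqref{dp}, $\re(p_{,\bar i}f_i)=\re\br{D+E}+(p-s)p$. Also $w_{,\bar i}f_i=2wp$. Now apply the product rule.
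\end{proof}

\section{Proof of Theorem \ref{CR}}

Since $H=p+s+2\kappa$ and $w=s+\kappa$, the only term of uncertain sign in \eqref{JL} splits as
$$\sigma pH(p+3s)=\sigma p(p+s)^2+2\sigma wp^2+2\sigma(w+2\kappa)sp.$$
Take
$$c=\frac{2\sigma}{n+1},\qquad\text{so that}\qquad m-1-c=\frac{(n-1)(m+1)}{n+1},$$
and consider $\eqref{JL}+c\times\eqref{divW}$. The multiples of $(w+2\kappa)sp$ cancel. To absorb $\re\br{D+E}$, we write $w+\kappa=\frac w2+\frac{w+2\kappa}{2}$ and use
\begin{align*}
  \mathbf S:={}&\sum_{i,j}\big(|D_{ij}+cf_if_j|^2+|E_{i\bar j}+cf_if_{\bar j}|^2\big)\\
  ={}&\|D\|^2+\|E\|^2+2c\re\br{D+E}+2c^2p^2.
\end{align*}
The result is
\begin{equation}\label{key}
\begin{split}
  \re\Div(X+cW)={}&\mathbf Q+\frac w2\big(\|D\|^2+\|E\|^2\big)+\frac{w+2\kappa}{2}\,\mathbf S+H\mathscr R\\
  &+\sigma p\big[(p+s)^2+3f_0^2\big]+\frac{(n-1)(m+1)}{n+1}\,c\,(w+2\kappa)p^2\\
  &+2(\sigma+c)wp^2.
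\end{split}
\end{equation}

By \eqref{range}, the constants $\sigma$, $c$ and $\kappa$ are positive, and so is $H$. By \eqref{condition} and \eqref{range},
$$\mathscr R\geqslant(n+1)(1-4\kappa)p\geqslant0.$$
Thus every term on the right side of \eqref{key} is non-negative, for every $n\geqslant1$. Multiply \eqref{key} by $e^{2(m-1)f}$ and integrate over $M$. The left side integrates to zero by \eqref{rules}, so the last term vanishes identically. Hence $p\equiv0$, that is, $u_i\equiv0$. Then $\Delta u=0$, and \eqref{equ} gives $u\equiv\lambda^{\frac1{\alpha-1}}$. \hfill$\square$

\end{document}
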